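\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,dsfont,esint}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\numberwithin{lem}{section}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal I}
\newcommand{\muup}{\widehat\mu}
\newcommand{\indic}{\mathds{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The constrained Ginibre ensemble via the maximum principle]{The constrained equilibrium measure of the Ginibre ensemble via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the theorem of Armstrong, Serfaty and Zeitouni on the Ginibre ensemble conditioned to have an excess of eigenvalues in a region. Circle averages and comparison with dilated circular laws replace the regularity theory of the obstacle problem. Two inclusions in the original statement are false for certain regions. We determine these regions exactly and prove the inclusions for all the others.
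\end{abstract}

\maketitle

\section{Introduction and statement of results}

The eigenvalues of a large $N$-by-$N$ matrix with independent, centered complex Gaussian entries of variance $1/N$ fill the unit disk $D\subseteq\C$. Their empirical measure tends to Ginibre's \emph{circular law}~\cite{G},
\[
d\mu_0:=\frac1\pi\indic_D\,dx,
\]
and its large deviations at speed $N^2$ are governed, by a theorem of Hiai and Petz~\cite{HP}, by the energy
\begin{equation}\label{e.I}
\I[\mu]:=-\iint\log|x-y|\,d\mu(x)\,d\mu(y)+\int|x|^2\,d\mu(x).
\end{equation}
This functional is strictly convex on the set $\mathcal P(\C)$ of probability measures, and $\mu_0$ is its minimizer. Conditioning the eigenvalues on a rare event leads to minimizing $\I$ under a constraint.

Armstrong, Serfaty and Zeitouni~\cite{ASZ} described the minimizer when a general smooth region is required to carry extra mass. The minimizer is known more explicitly in special geometries: see Allez, Touboul and Wainrib~\cite{ATW} for radial constraints, Adhikari and Reddy~\cite{AR} and Charlier~\cite{Ch} for holes, and Byun~\cite{By} and Bouali~\cite{Bo} for confinement to a half-plane. Karakhanyan~\cite{K} studied mass prescribed on a curve, and Frank, Ivanisvili and Torres-Latorre~\cite{FIT} studied half-spaces in higher dimensions. For general regions, we know of no proof other than the one in~\cite{ASZ}.

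The setting is as follows. Let $U\subseteq\C$ be a nonempty open set whose boundary is locally $C^{1,1}$, with $U$ locally on one side of it. Fix $p$ with $\mu_0(U)<p\leq1$, and let $\muup$ be the minimizer of $\I$ on
\begin{equation}\label{e.const}
\mathcal C:=\big\{\mu\in\mathcal P(\C)\,:\,\mu(\overline U)\geq p\big\}.
\end{equation}
Since $\partial U$ has zero area, $\muup\neq\mu_0$. We prove \cite[Theorem~1]{ASZ} in the following form.

\begin{thm}\label{T}
There are a bounded open set $V\subseteq\C$ and a bounded, compactly supported function $g\geq0$ on $\partial U$ (in particular, $g\in L^2(\partial U)$) such that
\begin{equation}\label{e.dec}
d\muup=\frac1\pi\indic_V\,dx+d\muup_S,\qquad d\muup_S=g\,d\mathcal H^1\vert_{\partial U}.
\end{equation}
They satisfy
\begin{gather}
\partial U\cap D\subseteq\supp\muup_S,\label{e.sing}\\
\overline{(V\setminus U)}\cap\partial U=\varnothing,\label{e.gap}\\
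V\setminus U\subseteq D\quad\mbox{and}\quad U\cap D\subseteq V.\label{e.weak}
\end{gather}
The support contracts strictly outside $U$ and expands strictly inside $U$, in the following sense:
\begin{gather}
\mbox{if}\ \ \overline U\cap\partial D\neq\varnothing\ \ \mbox{or}\ \ \muup(\C\setminus\overline D)>0,\quad\mbox{then}\quad\overline V\setminus\overline U\subseteq D;\label{e.contract}\\
\mbox{if}\ \ \partial D\not\subseteq\overline U,\quad\mbox{then}\quad\overline U\cap\overline D\subseteq V\cup\supp\muup_S.\label{e.expand}
\end{gather}
\end{thm}

Compared with~\cite{ASZ} (we refer throughout to the arXiv version), the density $g$ is bounded and $\partial(U\cap D)$ need not be Lipschitz. On the other hand, the hypotheses in~\eqref{e.contract} and~\eqref{e.expand} do not appear there. What~\cite{ASZ} asserts is that
\[
\mbox{(a)}\ \ \overline V\setminus\overline U\subseteq D\ \ \mbox{whenever}\ \ U\not\subseteq D,
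\qquad\qquad
\mbox{(b)}\ \ \overline{U\cap D}\subseteq V\cup\supp\muup_S.
\]
\emph{In this generality both assertions are false.} Assertion~(a) fails for $U=\{|x|<\frac12\}\cup\{|x|>2\}$ and $p=\frac12$, because the outer component receives no mass. Assertion~(b) fails for the circular hole $U=\{|x|>\frac12\}$, $p=1$, because the edge of the circular law does not move.

Theorem~\ref{T} gives~(a) whenever $\overline U\cap\partial D\neq\varnothing$ or $U\cap D=\varnothing$. (If only the second condition holds, then $\muup(\C\setminus\overline D)\geq p$.) In particular it gives~(a) for every connected $U$. It gives~(b) whenever $\partial D\not\subseteq\overline U$ or $\overline{U\cap D}\subseteq D$. In Section~\ref{s.examples} we show that nothing more is true: for every other $U\not\subseteq D$, assertion~(a) fails for some $p$, and for every other $U$, assertion~(b) fails for all $p$.

The proof in~\cite{ASZ} recasts the problem as a variational inequality. It then uses the regularity theorems of Frehse~\cite{F} and Frehse and Mosco~\cite{FM}, the Dirichlet-to-Neumann map and $W^{2,q}$ estimates, and finally Caffarelli's free boundary theorem~\cite{C}, which is needed to apply Hopf's lemma on $\partial V$. We use none of these, and no capacities. Our tools are the maximum principle, Liouville's theorem (a subharmonic function on $\C$ which is bounded above is constant, see~\cite{R}), and the Lebesgue density and Radon--Nikodym theorems.

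There are two main simplifications. First, Jensen's formula turns a one-sided barrier for the potential into the bound $\muup(B_r(x))\leq Cr$, which gives both the continuity of the potential and the bounded density $g$. Second, we compare $\muup$ with the uniform measure of density $1/\pi$ on a disk of radius slightly different from one. A strict inequality between potentials on $\{|x|=2\}$ survives the change of radius, and this yields~\eqref{e.contract} and~\eqref{e.expand} without any smoothness of $\partial V$.

Several ingredients are borrowed. Lemma~\ref{l.var} is a pointwise form of the classical first variation argument (see~\cite{ST,ASZ}). Harmonic barriers at the constraint set appear in~\cite{ASZ,K}, and $L^\infty$ bounds at a flat wall in~\cite{FIT}. Lemma~\ref{l.null} is the standard porosity argument, based on nondegeneracy and quadratic growth (see~\cite{C,PSU}). The comparison~\eqref{e.w} with the undilated circular law is from~\cite{ASZ}, and Eberle and Weiss~\cite{EW} compare with dilated explicit solutions in another obstacle problem. All of these ingredients are proved below in the form needed.

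\section{The proofs}

\subsection{The effective potential}
We write $B_r(x)$ for an open disk, $B_r:=B_r(0)$, and $\fint$ for an average. Set
\[
K:=\supp\muup,\qquad u(x):=|x|^2-2\int\log|x-y|\,d\muup(y).
\]
Since $\I[\muup]<\infty$ and $\log|x-y|\leq\log(1+|x|)+\log(1+|y|)$, both integrals in~\eqref{e.I} converge absolutely for $\muup$, and $u(x)\to\infty$ as $|x|\to\infty$. The function $u-|x|^2$ is superharmonic. Thus $u$ is lower semicontinuous and locally integrable, and the constants
\[
c_1:=\inf_U u\qquad\mbox{and}\qquad c_2:=\min_\C u\leq c_1
\]
are finite. In the sense of distributions,
\begin{equation}\label{e.lap}
\Delta u=4-4\pi\muup.
\end{equation}
The average of $\log|\cdot-y|$ on $\partial B_r(x)$ is $\log\max\{r,|x-y|\}$, which gives Jensen's formula
\begin{equation}\label{e.jensen}
\fint_{\partial B_r(x)}u+2\int_0^r\muup(B_t(x))\,\frac{dt}t=u(x)+r^2.
\end{equation}
We record two consequences, the second of which uses $2\log2>1$:
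\begin{gather}
\fint_{B_r(x)}u\leq u(x)+\frac{r^2}2,\label{e.mean}\\
\muup(B_{r/2}(x))\leq r^2+u(x)-\fint_{\partial B_r(x)}u.\label{e.mass}
\end{gather}

The first lemma expresses that any mass may be moved into $U$, and that mass outside $\overline U$ may be moved anywhere.

\begin{lem}\label{l.var}
We have $u\leq c_1$ on $K$ and $u=c_2$ on $K\setminus\overline U$. In particular, $K$ is compact.
\end{lem}

\begin{proof}
Let $x\in K$ and $z\in\C$, and suppose that $z\in U$ or $x\notin\overline U$. We must show that $u(x)\leq u(z)$. Let $\alpha$ be the normalized restriction of $\muup$ to $B_r(x)$, and let $\beta$ be the uniform probability measure on $B_r(z)$. If $r$ is small, then $\muup+t(\beta-\alpha)\in\mathcal C$ for all small $t>0$. The energy of this measure is a quadratic polynomial in $t$, whose linear coefficient $\int u\,d(\beta-\alpha)$ must be nonnegative. By~\eqref{e.mean},
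\[
\inf_{B_r(x)}u\leq\int u\,d\alpha\leq\int u\,d\beta\leq u(z)+\frac{r^2}2.
\]
Let $r\to0$ and use lower semicontinuity.
\end{proof}

\begin{lem}\label{l.growth}
There is $C$ such that $\muup(B_r(x))\leq Cr$ for all $x\in\C$ and $r>0$. Moreover, $u$ is continuous, and hence $u\geq c_1$ on $\overline U$.
\end{lem}

\begin{proof}
We claim that, if $B_\rho(y)\subseteq U$, then
\begin{equation}\label{e.barrier}
u(z)\geq c_1-A\log^+\frac{|z-y|}\rho\quad\mbox{for all}\ z\in\C,\qquad\mbox{where}\ A:=\frac{c_1-c_2+3\rho^2}{\log2}.
\end{equation}
By continuity in $\rho$, we may assume that the closed disk lies in $U$. The claim follows from $u\geq c_1$ if $|z-y|\leq\rho$, and from $u\geq c_2$ if $|z-y|\geq2\rho$. In the annulus between, the function
\[
u(z)-\big(|z-y|^2-\rho^2\big)+A\log\frac{|z-y|}\rho
\]
is superharmonic, and it is at least $c_1$ on both boundary circles. The minimum principle gives~\eqref{e.barrier}.

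As $K$ is compact and $\partial U$ is locally $C^{1,1}$, there is $\rho>0$ such that each $x\in K\cap\overline U$ lies in the closure of a disk $B_\rho(y)\subseteq U$. For such $x$, Lemma~\ref{l.var} and~\eqref{e.barrier} give
\[
u(x)-u(z)\leq\frac A\rho\,|z-x|\quad\mbox{for all}\ z\in\C.
\]
This also holds for $x\in K\setminus\overline U$, where $u$ is minimal. By~\eqref{e.mass}, $\muup(B_{r/2}(x))\leq\min\{1,r^2+Ar/\rho\}$ for all $x\in K$. A disk which meets $K$ is contained in a disk of twice the radius centered on $K$, so the first assertion follows.

The second term in~\eqref{e.jensen} is therefore at most $2Cr$. Hence the continuous functions $x\mapsto\fint_{B_r(x)}u$ converge uniformly to $u$ as $r\to0$.
\end{proof}

The next lemma is what allows $V$ to be open.

\begin{lem}\label{l.null}
We have $\muup(\partial K\setminus\partial U)=0$.
\end{lem}

\begin{proof}
Fix $x\in\partial K\setminus\partial U$, and put $R:=\dist(x,\partial U)$ and $f:=u-u(x)$. By Lemma~\ref{l.var}, $f\geq0$ in $B_R(x)$ and $f=0$ on $K\cap B_R(x)$. Then~\eqref{e.mass} gives $\muup(B_{r/2}(y))\leq r^2$ for $y\in K\cap B_{R/2}(x)$ and $r<R/2$, so $\muup$ is absolutely continuous near $x$. By the Lebesgue density theorem, it now suffices to show that $x$ is not a density point of $K$.

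Let $r<R/8$ and pick $x'\in B_r(x)\setminus K$. The function $f-|\cdot-x'|^2$ is harmonic in $B_r(x')\setminus K$, nonnegative at $x'$, and negative on $K\cap B_R(x)$. By the maximum principle, there is $z\in\partial B_r(x')$ with $f(z)\geq r^2$. Let $y$ be a point of $K$ nearest to $z$, and let $d:=|z-y|\in(0,2r)$. Then $f$ is subharmonic in $B_d(z)$, and $B_d(z)\subseteq B_{2d}(y)\subseteq B_R(x)$. Using~\eqref{e.mean} at $y$, we get
\[
r^2\leq f(z)\leq\fint_{B_d(z)}f\leq4\fint_{B_{2d}(y)}f\leq8d^2.
\]
Thus $B_d(z)$, which misses $K$, covers at least $1/128$ of the area of $B_{4r}(x)$.
\end{proof}

We now introduce the dilated circular laws. For $r>0$, let
\[
\phi_r(x):=\begin{cases}0&\mbox{if}\ |x|\leq r,\\ |x|^2-r^2-2r^2\log(|x|/r)&\mbox{if}\ |x|>r.\end{cases}
\]
Up to a constant, this is the analogue of $u$ for the measure $\frac1\pi\indic_{B_r}\,dx$. It is $C^1$, it is positive for $|x|>r$, and $\Delta\phi_r=4\cdot\indic_{\{|x|>r\}}$.

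\begin{lem}\label{l.comp}
For every $r>0$, the functions $(u-c_1-\phi_r)^+$ and $(c_2+\phi_r-u)^+$ are subharmonic in~$\C$. Moreover $c_2<c_1$, and $w:=u-\phi_1$ satisfies
\begin{equation}\label{e.w}
c_2\leq w\leq c_1\qquad\mbox{and}\qquad\Delta w=4\pi(\mu_0-\muup).
\end{equation}
\end{lem}

\begin{proof}
Both functions are continuous and nonnegative, so we need only check subharmonicity where they are positive. Where the first is positive, $u>c_1$; hence we are outside $K$, and $\Delta u=4\geq\Delta\phi_r$. Where the second is positive, $\phi_r>0$; hence $\Delta\phi_r=4\geq\Delta u$.

Since $\muup$ is a compactly supported probability measure, $w$ is bounded. For $r=1$ the two functions are therefore constant, by Liouville's theorem. The first vanishes on $K$ and the second on $D$, so $c_2\leq w\leq c_1$. The formula for $\Delta w$ follows from~\eqref{e.lap}. As $\muup\neq\mu_0$, it shows that $w$ is not constant, whence $c_2<c_1$.
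\end{proof}

\subsection{Proof of Theorem~\ref{T}}
Let $V$ be the interior of $K$, let $\muup_S$ be the restriction of $\muup$ to $\partial K$, and write $E:=\C\setminus\overline D$.

\smallskip
\emph{The decomposition and the gap.}
The continuous function $u$ equals $c_1$ on $K\cap\overline U$ and $c_2<c_1$ on $K\setminus\overline U$. Hence $K\setminus\overline U$ is closed. A point of $V\cap\partial U$ would be a limit of points of $K\setminus\overline U$, so $V\cap\partial U=\varnothing$. It follows that $\overline{(V\setminus U)}\subseteq K\setminus\overline U$, which proves~\eqref{e.gap}.

In $V$ the function $u$ is locally constant, so $d\muup=\frac1\pi\,dx$ there by~\eqref{e.lap}. By Lemma~\ref{l.null}, $\muup_S$ is supported on the compact set $K\cap\partial U$, which has finite length. Lemma~\ref{l.growth} and the definition of Hausdorff measure give $\muup\leq C\mathcal H^1$. The Radon--Nikodym theorem now yields~\eqref{e.dec} with $0\leq g\leq C$.

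\smallskip
\emph{The inclusions \eqref{e.sing} and \eqref{e.weak}.}
We claim that
\begin{equation}\label{e.fill}
u\leq c_1\ \ \mbox{in}\ B_r\qquad\mbox{implies}\qquad\overline U\cap B_r\subseteq V\cup\supp\muup_S.
\end{equation}
Indeed, let $x\in\overline U\cap B_r$ with $x\notin\supp\muup_S$. Near $x$ we have $\Delta u=4(1-\indic_V)\geq0$, and $u(x)=c_1$ is a local maximum. So $u$ is constant near $x$, and $x\in V$ by~\eqref{e.lap}.

By~\eqref{e.w}, we may apply~\eqref{e.fill} with $r=1$. Since $V\cap\partial U=\varnothing$ and $\supp\muup_S\subseteq\partial U$, this gives both~\eqref{e.sing} and $U\cap D\subseteq V$. Also by~\eqref{e.w}, $u>c_2$ in $E$, so $K\setminus\overline U\subseteq\overline D$. The open set $V\setminus U=V\setminus\overline U$ is therefore contained in $D$.

\smallskip
\emph{Strict contraction.}
By~\eqref{e.w}, $w$ is superharmonic in $E$ and $w\geq c_2$. If $w\equiv c_2$ in $E$, then $\muup(E)=0$; also $u=c_2$ on $\partial D$, so that $\overline U\cap\partial D=\varnothing$. Under the hypothesis of~\eqref{e.contract}, the strong minimum principle thus gives $w>c_2$ in $E$. By compactness of $\partial B_2$, there is $r<1$ such that
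\[
u>c_2+\phi_r\quad\mbox{on}\ \partial B_2.
\]
Lemma~\ref{l.comp} and the maximum principle give $u\geq c_2+\phi_r$ in $B_2$. Since $u=c_2$ on $K\setminus\overline U\subseteq\overline D$, we conclude that $K\setminus\overline U\subseteq\overline B_r\subseteq D$. This proves~\eqref{e.contract}.

\smallskip
\emph{Strict expansion.}
Suppose there is $a\in\partial D\setminus\overline U$, and let $Z:=\{w=c_1\}$. By~\eqref{e.w}, $w$ is subharmonic outside $K$ and $w\leq c_1$, so every point of $Z\setminus K$ is interior to $Z$. Points of $Z\cap E$ have $u>c_1$ and hence lie outside $K$. Thus $Z\cap E$ is open and closed in the connected set $E$.

If $Z\cap E$ were nonempty, $Z$ would contain $\overline E$, and in particular $a$. Then $u(a)=c_1\neq c_2$, so $a\notin K$, and $w$ would be constant near $a$. This is impossible, since $\Delta w=4\cdot\indic_D$ near $a$. Hence $w<c_1$ in $E$, and there is $r\in(1,2)$ such that
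\[
u<c_1+\phi_r\quad\mbox{on}\ \partial B_2.
\]
Lemma~\ref{l.comp} and the maximum principle give $u\leq c_1+\phi_r$ in $B_2$. In particular $u\leq c_1$ in $B_r\supseteq\overline D$, and~\eqref{e.expand} follows from~\eqref{e.fill}. \qed

\section{Examples: constraints which do not move the edge}\label{s.examples}

This section is not needed for Theorem~\ref{T}. It justifies our changes to assertions~(a) and~(b). Note first that another choice of $V$ cannot save them. The measure $\muup_S$ in~\eqref{e.dec} is unique, and any open set $V$ for which~\eqref{e.dec} holds is a dense subset of the interior of $K$.

We begin with the two examples from the introduction. The measures involved are of a well-known type (see~\cite{ATW,AR}) and are easily checked. For a radial probability measure $\mu$, the analogue $u^\mu$ of $u$ has radial derivative $2(t^2-\mu(B_t))/t$ at radius $t$. By convexity, $\mu\in\mathcal C$ is the minimizer if $\int u^\mu\,d\nu\geq\int u^\mu\,d\mu$ for all $\nu\in\mathcal C$. In both examples, $\mu$ has density $1/\pi$ on $V$, and its remaining mass $\frac14$ is spread uniformly on $\partial B_{1/2}$.

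For~(a), take
\[
U=B_{1/2}\cup\{|x|>2\},\qquad p=\tfrac12,\qquad V=B_{1/2}\cup\{2^{-1/2}<|x|<1\}.
\]
Then $u^\mu$ is constant for $t\leq\frac12$ and decreases by $\frac12\log2-\frac14$ on $[\frac12,2^{-1/2}]$. It is constant on $[2^{-1/2},1]$ and then increases, gaining the larger amount $3-2\log2$ by $t=2$. So half the mass sits where $u^\mu$ is least on $\overline U$, and the other half where it is least on $\C$. Hence $\mu=\muup$. Here $U\not\subseteq D$, and yet $\partial D\subseteq\overline V\setminus\overline U$.

For~(b), take
\[
U=\{|x|>\tfrac12\},\qquad p=1,\qquad V=\{\tfrac12<|x|<1\}.
\]
Then $u^\mu$ is constant on $[\frac12,1]$ and increases afterwards, so $\mu=\muup$. The circle $\partial D$ lies in $\overline{U\cap D}$ and misses $V\cup\supp\muup_S$. The argument in~\cite{ASZ} applies the strong maximum principle in $\C\setminus\overline V$, which in this example is not connected.

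Both examples satisfy all the hypotheses of~\cite{ASZ}. The same failures occur for every region for which Theorem~\ref{T} does not give~(a) or~(b), respectively.

\begin{prop}\label{p.sharp}
\textup{(i)} If $\overline U\cap\partial D=\varnothing$ and $U\cap D\neq\varnothing$, then $\partial D\subseteq\overline V\setminus\overline U$ for all $p$ close enough to $\mu_0(U)$.

\textup{(ii)} If $\partial D\subseteq\overline U$ and $\overline{U\cap D}\not\subseteq D$, then $\overline{U\cap D}\not\subseteq V\cup\supp\muup_S$ for every $p$.
\end{prop}

\begin{proof}
We use the maximum principle for bounded subharmonic functions outside a disk, which is a consequence of Liouville's theorem.

(i) We first show that $\delta:=c_1-c_2\to0$ as $p\downarrow\mu_0(U)$. As observed in~\cite{ASZ}, $\muup(\overline U)=p$, since otherwise a small step towards $\mu_0$ would lower the energy within $\mathcal C$. Theorem~\ref{T} then gives $\mu_0(V\setminus U)=1-p$. Fix $x\in\partial U\cap D$ and a disk $B_\rho(y)\subseteq U$ with $x$ on its boundary. By~\eqref{e.barrier}, $u>c_2$ in $B_\tau(x)$, where
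\[
\tau:=\frac{\rho\,\delta\log2}{\delta+3\rho^2}.
\]
Hence $B_\tau(x)\setminus U$ misses $V$, and $\mu_0(B_\tau(x)\setminus U)\leq p-\mu_0(U)$. This forces $\tau\to0$, and so $\delta\to0$.

Choose $\ep\in(0,\frac12)$ such that $\{1-2\ep\leq|x|\leq1+\ep\}$ misses $\overline U$, and take $p$ so close to $\mu_0(U)$ that $\delta<\min\{\ep^2,\phi_1(1+\ep)\}$. By~\eqref{e.w}, $u>c_1$ for $|x|\geq1+\ep$. So $K\setminus B_{1-\ep}$ misses $\overline U$, and $w=c_2$ on this set. Moreover $\partial B_{1-\ep}\subseteq K$. Otherwise, for $x'\in\partial B_{1-\ep}\setminus K$, the maximum principle applied to $u-c_2-|\cdot-x'|^2$ in $B_\ep(x')\setminus K$ would give $z\in\overline D$ with $u(z)\geq c_2+\ep^2>c_1$, contrary to~\eqref{e.w}.

Thus, in $\{|x|>1-\ep\}$, the bounded nonnegative function $w-c_2$ is subharmonic where it is positive, and it has zero boundary values. It therefore vanishes, and $\muup=\mu_0$ in this region.

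(ii) The function $w$ is bounded and superharmonic in $E$, and $w=c_1$ on $\partial D$. With~\eqref{e.w}, this gives $w\equiv c_1$ in $E$. Hence $\muup(E)=0$ and $V\subseteq D$. It remains to find a point of $\overline{U\cap D}\cap\partial D$ outside $\supp\muup_S$. Any point of $U\cap\partial D$ will do. If there is none, then $\partial D\subseteq\partial U$, and we take any $x\in\overline{U\cap D}\cap\partial D$. Since $U$ lies locally on one side of a graph, it coincides with $D$ near $x$. Then $w\equiv c_1$ near $x$, so $\muup=\mu_0$ there and $x\notin\supp\muup_S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
K. Adhikari and N. K. Reddy, Hole probabilities for finite and infinite Ginibre ensembles, arXiv:1604.08363.

\bibitem{ATW}
R. Allez, J. Touboul and G. Wainrib, Index distribution of the Ginibre ensemble, arXiv:1310.5039.

\bibitem{ASZ}
S. N. Armstrong, S. Serfaty and O. Zeitouni, Remarks on a constrained optimization problem for the Ginibre ensemble, \emph{Potential Anal.} 41 (2014), 945--958; arXiv:1304.1964.

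\bibitem{Bo}
M. Bouali, Elliptic Ginibre ensembles under half-plane and index constraints, arXiv:2612.41464.

\bibitem{By}
S.-S. Byun, What is the probability that all eigenvalues of a Ginibre matrix lie in a half-plane, and how are they distributed?, arXiv:2612.26139.

\bibitem{C}
L. A. Caffarelli, The obstacle problem revisited, \emph{J. Fourier Anal. Appl.} 4 (1998), 383--402.

\bibitem{Ch}
C. Charlier, Hole probabilities and balayage of measures for planar Coulomb gases, arXiv:2311.15285.

\bibitem{EW}
S. Eberle and G. S. Weiss, Characterizing compact coincidence sets in the obstacle problem -- a short proof, arXiv:2005.10490.

\bibitem{FIT}
R. L. Frank, P. Ivanisvili and C. Torres-Latorre, Minimizers for Coulomb gases constrained to a halfspace, arXiv:2606.20484.

\bibitem{F}
J. Frehse, On the regularity of the solution of a second order variational inequality, \emph{Boll. Un. Mat. Ital. (4)} 6 (1972), 312--315.

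\bibitem{FM}
J. Frehse and U. Mosco, Irregular obstacles and quasi-variational inequalities of stochastic impulse control, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 9 (1982), 105--157.

\bibitem{G}
J. Ginibre, Statistical ensembles of complex, quaternion, and real matrices, \emph{J. Math. Phys.} 6 (1965), 440--449.

\bibitem{K}
A. L. Karakhanyan, Remarks on the thin obstacle problem and constrained Ginibre ensembles, arXiv:1702.00466.

\bibitem{PSU}
A. Petrosyan, H. Shahgholian and N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, American Mathematical Society, 2012.

\bibitem{HP}
D. Petz and F. Hiai, Logarithmic energy as an entropy functional, \emph{Contemp. Math.} 217 (1998), 205--221.

\bibitem{R}
T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{ST}
E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

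\end{thebibliography}

\end{document}
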